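\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\A}{\mathbf{A}} \newcommand{\B}{\mathbf{B}} \newcommand{\D}{\mathbf{D}}
\newcommand{\E}{\mathbf{E}} \newcommand{\F}{\mathbf{F}} \newcommand{\G}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}} \newcommand{\I}{\mathbf{I}} \newcommand{\bO}{\mathbf{O}}
\newcommand{\Q}{\mathbf{Q}} \newcommand{\R}{\mathbf{R}} \newcommand{\U}{\mathbf{U}}
\newcommand{\W}{\mathbf{W}} \newcommand{\X}{\mathbf{X}} \newcommand{\Y}{\mathbf{Y}}
\newcommand{\be}{\mathbf{e}} \newcommand{\bff}{\mathbf{f}} \newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}} \newcommand{\by}{\mathbf{y}}
\newcommand{\Sig}{\boldsymbol{\Sigma}}
\newcommand{\Ex}{\mathrm{E}} \newcommand{\var}{\mathrm{Var}} \newcommand{\tr}{\mathrm{tr}}
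\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\fnorm}[1]{\lVert#1\rVert_F}
\newcommand{\maxnorm}[1]{\lVert#1\rVert_{\max}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\title{\bf A Short Proof of the Blessing of Dimensionality in Factor Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the covariance matrix of a group of variables is estimated through a factor model, the factors can be
learned from a much larger panel. Li, Cheng, Fan and Wang (2018) quantified the benefit by convergence rates,
in three norms, for estimators built on weighted principal components. Their proof rests on asymptotic
expansions of the estimated factors. We give a short, self-contained proof that needs no such expansion. One
inequality, read off from the singular value decomposition, bounds the sample covariance between the estimated
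factors and the idiosyncratic errors. After that, a crude bound on the factor error is enough. Probability
enters only through scalar concentration inequalities. The proof uses fewer conditions than the original, and
it covers every well-conditioned weight matrix, however that matrix depends on the data. We also make explicit
the conventions on thresholds and sparsity that the original statement requires.
\end{abstract}

\section{Introduction}
\label{sec:1}

Large panels of stock returns or gene expressions are often driven by a handful of latent variables. Their
covariance matrix is then modeled as a low-rank matrix plus a sparse one. A standard estimator extracts the
first part by principal components and thresholds what is left \citep{FLM13}. \citet{LCFW18}, henceforth LCFW,
asked what this estimator gains when only some of the variables are of interest but many more are recorded. The
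purpose of this paper is to give a simpler proof of their main theorem.

The observations $\by_t\in\mathbb{R}^p$ follow the model
\begin{equation}
\label{eq:model}
\by_t=\B\bff_t+\bu_t,\qquad t=1,\ldots,T.
\end{equation}
The loading matrix $\B\in\mathbb{R}^{p\times K}$ is deterministic, and $K$ is fixed and known. The factors
$\bff_t$ and the errors $\bu_t$ are centered and uncorrelated with each other, with covariance matrices $\I_K$
and $\Sig_u=(\sigma_{u,ij})$. For a set $S$ of $s$ variables, the target is $\Sig_S=\B_S\B_S'+\Sig_{u,S}$.
Three procedures are compared.
\begin{itemize}
\item Method 1 learns the factors from the variables in $S$.
\item Method 2 learns them from all $p$ variables.
\item The Oracle Method is given the true factors.
\end{itemize}
Theorem 1 of LCFW bounds their errors in terms of, respectively,
\begin{equation}
\label{eq:w}
w_1=w_o+\frac1{\sqrt s},\qquad w_2=w_o+\frac1{\sqrt p},\qquad w_o=\sqrt{\frac{\log s}{T}}.
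\end{equation}
Thus Method 2 attains the oracle bound once $T/\log s=O(p)$.

The original proof starts from a seven-term bound on the error of the estimated factors, in the tradition of
\citet{B03}. The terms are controlled by lemmas of \citet{BL13}, which require a rate of convergence for the
estimated weight matrix. The proof then invokes a thresholding theorem of \citet{FLM13}, and treats the inverse
by a six-term Sherman--Morrison--Woodbury decomposition.

Parts of this theory have been simplified for unweighted principal components. \citet{BN20} shorten the
analysis of factors and loadings, while still obtaining a sharp factor rate first. \citet{FLW18} separate the
deterministic and probabilistic parts of covariance estimation, taking entrywise bounds on eigenvectors as an
input. \citet{FWZ18} derive such bounds from a dedicated $\ell_\infty$ perturbation theorem, and conclude that
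an entrywise accurate initial covariance estimate suffices; \citet{FWZ19} show the same for observed factors.
These papers are the closest to ours, and we follow them in working on an event where all sample covariances
are accurate. We know of no later proof for the weighted estimators of LCFW.

Our proof replaces both the expansion and the eigenvector perturbation theory by one observation. If the columns
of $\G$ are the $K$ leading right singular vectors of a matrix $\X$, then
\begin{equation}
\label{eq:svd}
\sigma_K(\X)\,\norm{\G'\bv}\le\norm{\X\bv}\qquad\text{for every vector }\bv .
\end{equation}
Let $\X$ be the weighted data matrix, so that $\G$ holds the estimated factors, and let $\bv$ be the error
series of one variable. The left side then measures the sample covariance of that series with the
\emph{estimated} factors, which is the difficult quantity. The right side is bounded by its sample covariances
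with the \emph{observed} variables, which are ordinary averages. The only other effect of the factor error on
the loadings is quadratic, so no sharp factor rate is needed. Since \eqref{eq:svd} is deterministic, the weight
may depend on the data in any way. For the inverse, a one-line identity replaces the Woodbury decomposition.

Inequality \eqref{eq:svd} is of course elementary; our contribution is this use of it. Several other steps are
borrowed. The decomposition of the loading error in Lemma~\ref{lem:3} appears in \citet{BN20}. The subspace
bound in Lemma~\ref{lem:2} is the familiar argument behind the theorem of \citet{W72}. The thresholding step is
that of \citet{BL08} and \citet{RLZ09}, with the adaptive levels of \citet{CL11}, and the relative norm is
handled as in \citet{FFL08}. That factor estimation disturbs residual covariances less than the first-order
bounds suggest was shown by \citet{L16}. Every step is proved below, apart from three textbook inequalities
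listed in Appendix~\ref{sec:A1}.

Section~\ref{sec:2} gives the conditions and studies the estimated factors. Section~\ref{sec:3} defines the
covariance estimators, states the theorem and compares it with the statement in LCFW. The proofs are in the
Appendix.

We write $\norm{\A}$, $\fnorm{\A}$ and $\maxnorm{\A}$ for the operator norm, the Frobenius norm and the largest
absolute entry of $\A$, and $\sigma_k(\A)$ for its $k$th largest singular value. The relative norm is
$\norm{\A}_{\Sig_S}=s^{-1/2}\fnorm{\Sig_S^{-1/2}\A\Sig_S^{-1/2}}$. A set used as a subscript selects rows, or a
principal submatrix in the case of a covariance matrix. The $\be_i$ are coordinate vectors and
$[p]=\{1,\ldots,p\}$. Limits are taken as $T\to\infty$. We write $a\lesssim b$ if $a\le Cb$ for all large $T$,
where $C$ is nonrandom and depends only on the constants in the hypotheses, and $a\asymp b$ if also
$b\lesssim a$.

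\section{Estimation of the Common Factors}
\label{sec:2}

We scale the data matrices so that their products are sample moments:
\[
\Y=\frac{(\by_1,\ldots,\by_T)}{\sqrt T},\qquad \U=\frac{(\bu_1,\ldots,\bu_T)}{\sqrt T},\qquad
\F=\frac{(\bff_1,\ldots,\bff_T)'}{\sqrt T}.
\]
Then $\Y=\B\F'+\U$. The factors are learned from a \emph{panel} $N$, which is either $S$ or $[p]$. With
$n=|N|$, put
\[
m_n=\max_{i\in N}\#\{j\in N:\sigma_{u,ij}\ne0\},\qquad \omega(n)=\sqrt{\frac{\log n}{T}}+\frac1{\sqrt n}.
\]
We assume throughout that the following hold for both panels, with fixed $c_1,c_2>0$.
\begin{itemize}
\item[(i)] $\lambda_{\min}(\B_N'\B_N)\ge c_1n$ and $\maxnorm{\B}\le c_2$.
\item[(ii)] The pairs $(\bff_t,\bu_t)$ are i.i.d.\ over $t$, and each of their coordinates $z$ satisfies
$\Ex\exp(z^2/c_2^2)\le2$.
\item[(iii)] The eigenvalues of $\Sig_u$ lie in $[c_1,c_2]$, and $\var(u_{it}u_{jt})\ge c_1$ for $i,j\in S$.
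\item[(iv)] $\sqrt T\le s\le p\le T^2$ for large $T$, and $m_n\omega(n)\to0$.
\end{itemize}
These are implied by the conditions of LCFW; see Remark~\ref{rem:1}.

To \emph{threshold} a symmetric matrix at levels $\tau_{ij}=\tau_{ji}$ is to replace each off-diagonal entry
$r_{ij}$ by zero if $|r_{ij}|\le\tau_{ij}$, and otherwise by a number within $\tau_{ij}$ of $r_{ij}$, preserving
symmetry. Hard thresholding is an example. The diagonal may be kept or treated in the same way.

The weighted principal component estimator on the panel $N$ has two stages. First, remove the $K$ leading terms
from the spectral decomposition of the centered sample covariance matrix of the panel, and call the remainder
$\tilde\R=(\tilde r_{ij})$. Threshold it at the levels $C_0(\tilde r_{ii}\tilde r_{jj})^{1/2}\omega(n)$, where
$C_0$ is a constant, to obtain $\tilde\Sig_{u,N}$. Second, set $\W=\tilde\Sig_{u,N}^{-1}$, and let the columns
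of $\G\in\mathbb{R}^{T\times K}$ be an orthonormal basis of the leading $K$-dimensional eigenspace of
$\Y_N'\W\Y_N$. The estimated factors are $\hat\bff_t=\sqrt T\,\G'\be_t$.

We measure the quality of any $T\times K$ matrix $\G$ by how well it reproduces the moments of the true
factors:
\[
\Delta_N(\G)=\maxnorm{\G'\G-\I_K}+\maxnorm{\F'\G-\I_K}+\maxnorm{\U_N\G}.
\]
The first lemma contains all the probability in the paper.

\begin{lem}
\label{lem:1}
There is an event $\mathcal E$, of probability tending to one, on which the following hold.
\begin{itemize}
\item[(a)] $\Delta_{[p]}(\F)+\maxnorm{\U\U'-\Sig_u}\lesssim w_o$. The same is true if $\bff_t$ and $\bu_t$ are
centered at their sample means.
\item[(b)] All coordinates of $\bff_t$ and $\bu_t$, $t\le T$, are $\lesssim\sqrt{\log T}$ in absolute value.
\item[(c)] The sample variance of $(u_{it}u_{jt})_{t\le T}$ is $\asymp1$, uniformly in $i,j\in S$.
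\end{itemize}
\end{lem}

The second lemma is deterministic, and is the heart of the proof.

\begin{lem}
\label{lem:2}
Suppose that $\Y=\B\F'+\U$ and that the bound in Lemma~\ref{lem:1}(a) holds. Let $\W$ be any symmetric
$n\times n$ matrix with eigenvalues in a fixed interval $[1/\kappa,\kappa]$. Then the leading $K$-dimensional
eigenspace of $\Y_N'\W\Y_N$ has an orthonormal basis $\G$ such that
\begin{align}
\norm{\G'\bv}&\lesssim n^{-1/2}\norm{\Y_N\bv}\quad\text{for all }\bv\in\mathbb{R}^T,\label{eq:key}\\
\Delta_N(\G)&\lesssim w_o+n^{-1/2}.\label{eq:match}
\end{align}
\end{lem}

\section{Covariance Matrix Estimation}
\label{sec:3}

The three methods differ only in a matrix $\G$ and a rate $w$.
\begin{itemize}
\item Method 1: $\G$ is computed from the panel $N=S$, and $w=w_1$.
\item Method 2: $\G$ is computed from the panel $N=[p]$, and $w=w_2$.
\item Oracle Method: $\G=\F$, so that $\hat\bff_t=\bff_t$, and $w=w_o$.
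\end{itemize}
Each of them then proceeds as follows.
\begin{itemize}
\item[i.] Compute the loadings $\hat\B=\Y_S\G$, the residuals
$\hat\U=\Y_S-\hat\B\G'=T^{-1/2}(\hat u_{it})$, and $\R=\hat\U\hat\U'=(r_{ij})$.
\item[ii.] Let $\hat\theta_{ij}=T^{-1}\sum_t(\hat u_{it}\hat u_{jt}-r_{ij})^2$. Threshold $\R$ at the levels
$C_0\hat\theta_{ij}^{1/2}w$ to obtain $\hat\Sig_{u,S}$.
\item[iii.] Return $\hat\Sig_S=\hat\B\hat\B'+\hat\Sig_{u,S}$.
\end{itemize}
Multiplying $\G$ on the right by an orthogonal matrix changes neither $\hat\B\hat\B'$ nor $\hat\U$. We may
therefore analyze Methods 1 and 2 in the basis supplied by Lemma~\ref{lem:2}.

Two more lemmas lead to the theorem. The first is again deterministic. We state it for either panel, so that it
also covers the first stage $\tilde\R$.

\begin{lem}
\label{lem:3}
Suppose that $\Y=\B\F'+\U$, that the bound in Lemma~\ref{lem:1}(a) holds, and that $\Delta_N(\G)\lesssim w$
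for some $w\in[w_o,1]$. Then $\hat\B=\Y_N\G$ and $\R=(\Y_N-\hat\B\G')(\Y_N-\hat\B\G')'$ satisfy
\[
\maxnorm{\hat\B-\B_N}+\maxnorm{\hat\B\hat\B'-\B_N\B_N'}+\maxnorm{\R-\Sig_{u,N}}\lesssim w.
\]
\end{lem}

\begin{lem}
\label{lem:4}
Let $C_0$ be a sufficiently large constant. On $\mathcal E$, each of the three methods satisfies the conclusion
of Lemma~\ref{lem:3} with $N=S$ and with its own $w$. Moreover, $\hat\theta_{ij}\asymp1$ uniformly in
$i,j\in S$, and
\[
\maxnorm{\hat\Sig_{u,S}-\Sig_{u,S}}\lesssim w,\qquad \norm{\hat\Sig_{u,S}-\Sig_{u,S}}\lesssim m_sw.
\]
\end{lem}

\begin{thm}[LCFW, Theorem 1]
\label{thm:1}
Assume (i)--(iv), and fix any $C_0$ above a bound that depends only on $K,c_1,c_2$. Let $w=w_1$, $w_2$ or $w_o$
for Method 1, Method 2 or the Oracle Method, respectively. With probability tending to one, all three methods
satisfy
\begin{itemize}
\item[(1)] $\norm{\hat\Sig_S-\Sig_S}_{\Sig_S}\lesssim\sqrt s\,w^2+m_sw$,
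\item[(2)] $\maxnorm{\hat\Sig_S-\Sig_S}\lesssim w$,
\item[(3)] $\norm{\hat\Sig_S^{-1}-\Sig_S^{-1}}\lesssim m_sw$.
\end{itemize}
In particular, the nine bounds hold in the $O_P$ sense.
\end{thm}

\begin{rem}
\label{rem:1}
Our conditions (i)--(iii) are contained in conditions (i) and (iv)--(vi) of LCFW. Their requirements
$\sqrt p\log p=o(T)$ and $T=o(s^2)$ give the first part of our (iv), and their sparsity condition (5), imposed
on both panels, gives the second. We do not use their limit and distinct-eigenvalue condition (ii), their
fourth-moment condition (vii), their bound on the row sums of $\Sig_u$, or their bound on its total number of
nonzero entries. The conclusion is also slightly stronger than an $O_P$ statement, since fixed constants work
with probability tending to one.
\end{rem}

\begin{rem}
\label{rem:2}
Three conventions in Theorem~\ref{thm:1} are those on which the proof in LCFW relies, although their text does
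not spell them out.

First, $m_s$ counts the diagonal entry. Their displayed definition omits it, which for diagonal $\Sig_u$ would
make the bound in (3) zero. In all other cases the two definitions differ by a factor of at most two.

Second, $C_0$ is a sufficiently large constant, as in the thresholding theorem of \citet{FLM13} that they
apply. Cross-validation, which they suggest for practice, is analyzed neither there nor here.

Third, each method thresholds at its own rate $w$, which is the level prescribed by their Lemma A.7. Their
description of the methods could instead be read as using $\omega(s)=w_1$ for all three, but then (2) is false.
Take Gaussian data with $K=1$, all loadings equal to one, $s\asymp T^{0.6}$ and $p\asymp T^{1.4}$. Let
$1,2\in S$ and $\Sig_u=\I_p+a(\be_1\be_2'+\be_2\be_1')$ with $a=\sqrt{w_1w_2}$, so that
$w_2\asymp w_o\ll a\ll w_1$. By Lemma~\ref{lem:4}, Method 2 and the Oracle Method have $r_{12}=a+O(w_2)$ and
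$\hat\theta_{12}\asymp1$. A threshold of order $w_1$ deletes this entry, and the max-norm error is then at least
$a-O(w_2)\gg w_2$. Our proof also shows what is true under that reading. If step ii uses any rate $\ell\ge w$
with $m_s\ell\to0$, the three bounds become $\sqrt s\,w^2+m_s\ell$, $\ell$ and $m_s\ell$.
\end{rem}

\begin{rem}
\label{rem:3}
The proof uses nothing about the weight except the range of its eigenvalues. Hence Theorem~\ref{thm:1} holds for
any data-dependent symmetric $\W$ whose eigenvalues lie in a fixed interval $[1/\kappa,\kappa]$ with probability
tending to one, the constants then depending on $\kappa$. Such a weight need not converge, and $m_p$ then plays
no role. By contrast, the uniform loading bound of \citet{BL13} includes the estimation error of the weight.
About the factor error itself we use only the crude bound $\fnorm{\G-\F}\lesssim\sqrt w$. The sharper factor
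rates in Lemma 1 of LCFW are not part of the theorem, and we neither use nor reprove them.
\end{rem}

\newpage
\begin{center}
{\Large\bf Appendix}
\end{center}
\setcounter{section}{0}
\renewcommand{\thesection}{A.\arabic{section}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\section{Standard Inequalities}
\label{sec:A1}

Let $\bar\xi$ be the mean of $T$ i.i.d.\ copies of a real random variable $\xi$. Below, $c$ and $C$ are positive
absolute constants.
\begin{itemize}
\item Bernstein's inequality \citep[Section 2.8]{V18}: if $\Ex\exp(|\xi|/L)\le2$ and $0<x\le L$, then
$P(|\bar\xi-\Ex\xi|>x)\le2\exp(-cTx^2/L^2)$.
\item The Marcinkiewicz--Zygmund inequality \citep[Section 10.3]{CT97}, in the form
$\Ex|\bar\xi-\Ex\xi|^{10}\le CT^{-5}\,\Ex\xi^{10}$.
\item Weyl's inequality \citep[Section 7.3]{HJ13}: $|\sigma_k(\A+\E)-\sigma_k(\A)|\le\norm{\E}$.
\end{itemize}
Since $K$ is fixed, we pass freely between norms on $\mathbb{R}^K$, and between norms on
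$\mathbb{R}^{K\times K}$. Likewise $\maxnorm{\A_1\A_2}\le K\maxnorm{\A_1}\maxnorm{\A_2}$ when the inner
dimension is $K$. By (iv), $\log s\asymp\log T$ and $w_o\le w_2\le w_1\lesssim T^{-1/4}$.

\section{Proofs of the Results in Sections~\ref{sec:2} and~\ref{sec:3}}
\label{sec:A2}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:1}}]
(a) By (ii), the coordinates of $(\bff_t,\bu_t)$ and their pairwise products satisfy the hypothesis of
Bernstein's inequality with $L\lesssim1$. There are $O(T^4)$ of them. Take $x=Cw_o$ with $C$ large and apply a
union bound. Centering changes each sample second moment by a product of two sample means, which is $O(w_o^2)$.

(b) Each of the $O(T^3)$ variables in question satisfies $P(|z|>x)\le2\exp(-x^2/c_2^2)$. Take
$x=2c_2\sqrt{\log T}$.

(c) The variables $\xi=u_{it}^2u_{jt}^2$ have uniformly bounded tenth moments. By the Marcinkiewicz--Zygmund and
Markov inequalities, $P(|\bar\xi-\Ex\xi|>c_1/4)\lesssim T^{-5}$, and there are at most $T^4$ pairs $(i,j)$.
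Together with (a), this puts every sample variance within $c_1/2$ of $\var(u_{it}u_{jt})$, with probability
tending to one. These variances are bounded, and are at least $c_1$ by (iii).
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:2}}]
Drop the subscript $N$, and put $w=w_o+n^{-1/2}$. The eigenspace in question is the leading right singular
subspace of
\[
\X=\W^{1/2}\Y=\W^{1/2}\B\F'+\W^{1/2}\U .
\]
The first summand has rank $K$, and its $K$th singular value is $\gtrsim\sqrt n$ by (i) and
Lemma~\ref{lem:1}(a). For the second,
\[
\norm{\U}^2\le\norm{\Sig_u}+n\maxnorm{\U\U'-\Sig_u}\lesssim 1+nw_o\le nw .
\]
Since $w\to0$, Weyl's inequality gives $\sigma_K(\X)\gtrsim\sqrt n$ and $\sigma_{K+1}(\X)\lesssim\sqrt{nw}$.
Let $\G$ be any orthonormal basis of the subspace. The singular value decomposition gives
$\norm{\X\bv}^2\ge\sigma_K(\X)^2\norm{\G'\bv}^2$, which proves \eqref{eq:key}.

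Take $\bv=\U'\be_i$. By Lemma~\ref{lem:1}(a), the vector $\Y\bv=(\B\F'\U'+\U\U')\be_i$ differs from
$\Sig_u\be_i$ by $O(w_o)$ in each coordinate. Hence $\norm{\Y\bv}\lesssim\sqrt n\,w_o+1$. As $\G'\bv$ is the
$i$th row of $\U\G$, \eqref{eq:key} yields $\maxnorm{\U\G}\lesssim w$.

Next let $\Q=\I_T-\G\G'$, so that $\norm{\X\Q}=\sigma_{K+1}(\X)$. Then
\[
\sqrt n\,\norm{\F'\Q}\lesssim\norm{\W^{1/2}\B\F'\Q}\le\norm{\X\Q}+\norm{\W^{1/2}\U}\lesssim\sqrt{nw}.
\]
The matrix $\bH=\F'\G$ satisfies $\bH\bH'=\F'\F-(\F'\Q)(\F'\Q)'$, and therefore
$\norm{\bH\bH'-\I_K}\lesssim w$. Write $\bH=(\bH\bH')^{1/2}\bO$ with $\bO$ orthogonal, and replace $\G$ by
$\G\bO'$. The bounds already proved hold for every basis, and now $\F'\G=(\bH\bH')^{1/2}$. Since
$|\sqrt x-1|\le|x-1|$ for $x\ge0$, we get $\norm{\F'\G-\I_K}\lesssim w$. Finally $\G'\G=\I_K$, so
\eqref{eq:match} holds.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:3}}]
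Drop the subscript $N$, and let $\Sig=\B\B'+\Sig_u$. The identity
\[
\hat\B-\B=\B(\F'\G-\I_K)+\U\G
\]
gives $\maxnorm{\hat\B-\B}\lesssim w$. Hence $\maxnorm{\hat\B}\lesssim1$ and
$\maxnorm{\hat\B\hat\B'-\B\B'}\lesssim w$. Substituting $\Y=\B\F'+\U$ and using Lemma~\ref{lem:1}(a) shows that
$\maxnorm{\Y\Y'-\Sig}\lesssim w_o$. Since $\R=\Y\Y'-2\hat\B\hat\B'+\hat\B\G'\G\hat\B'$,
\[
\R-\Sig_u=(\Y\Y'-\Sig)-(\hat\B\hat\B'-\B\B')+\hat\B(\G'\G-\I_K)\hat\B',
\]
and each of the three terms has entries $O(w)$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:4}}]
We use the following fact twice. Threshold a symmetric matrix $\A$ at levels $\tau_{ij}$, and let $\D$ be the
result minus $\Sig_{u,N}$. Then
\begin{equation}
\label{eq:thr}
\maxnorm{\A-\Sig_{u,N}}\le\tau_{ij}\le\tau\ \text{ for all }i,j
\quad\Longrightarrow\quad \maxnorm{\D}\le2\tau,\quad\norm{\D}\le2m_n\tau .
\end{equation}
Indeed, an entry with $\sigma_{u,ij}=0$ is set to zero, and any other entry is off by at most $2\tau$. The
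operator norm of the symmetric matrix $\D$ is at most its largest absolute row sum.

\emph{The weight.} Apply Lemmas~\ref{lem:2} and~\ref{lem:3} to the centered data with $\W=\I_n$. In this case
$\hat\B\hat\B'=\Y_N\G\G'\Y_N'$ consists of the $K$ leading terms of the sample covariance matrix, so the matrix
$\R$ of Lemma~\ref{lem:3} is $\tilde\R$. Thus $\maxnorm{\tilde\R-\Sig_{u,N}}\lesssim\omega(n)$, and in
particular $\tilde r_{ii}\asymp1$. For $C_0$ large, \eqref{eq:thr} and (iv) give
$\norm{\tilde\Sig_{u,N}-\Sig_{u,N}}\lesssim C_0m_n\omega(n)\to0$. So for large $T$ the eigenvalues of
$\tilde\Sig_{u,N}$ lie in $[c_1/2,2c_2]$. This interval does not involve $C_0$, and neither do the constants in
the next two paragraphs.

\emph{The loadings.} For Methods 1 and 2, Lemma~\ref{lem:2} now applies with $\W=\tilde\Sig_{u,N}^{-1}$ and
gives $\Delta_S(\G)\le\Delta_N(\G)\lesssim w$. For the Oracle Method, $\Delta_S(\G)\lesssim w$ is part of
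Lemma~\ref{lem:1}(a). Hence Lemma~\ref{lem:3} applies on $S$ to all three methods.

\emph{The levels.} We have $\norm{\hat\bff_t}\lesssim\sqrt{\log T}$ for all $t$. For the Oracle Method this is
Lemma~\ref{lem:1}(b). For the other two, \eqref{eq:key} with $\bv=\sqrt T\,\be_t$ gives
$\norm{\hat\bff_t}\lesssim\max_i|y_{it}|\lesssim\sqrt{\log T}$. Since $\maxnorm{\hat\B}\lesssim1$, it follows
that $|\hat u_{it}|+|u_{it}|\lesssim\sqrt{\log T}$ for $i\in S$. Moreover,
\[
\fnorm{\G-\F}^2=\tr(\G'\G-2\F'\G+\F'\F)\lesssim w .
\]
Each row of $\hat\U-\U_S=\B_S(\F-\G)'-(\hat\B-\B_S)\G'$ therefore has squared length $\lesssim w$. Writing
$\hat u_{it}\hat u_{jt}-u_{it}u_{jt}=(\hat u_{it}-u_{it})\hat u_{jt}+u_{it}(\hat u_{jt}-u_{jt})$, we obtain
\[
\max_{i,j\in S}\frac1T\sum_{t=1}^T(\hat u_{it}\hat u_{jt}-u_{it}u_{jt})^2\lesssim w\log T\to0 .
\]
The sample standard deviations of two sequences differ by at most their root mean square distance. So
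Lemma~\ref{lem:1}(c) gives $\hat\theta_{ij}\asymp1$.

The levels in step ii are thus of order $C_0w$, while $\maxnorm{\R-\Sig_{u,S}}\lesssim w$. For $C_0$ large,
\eqref{eq:thr} completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:1}}]
Work on $\mathcal E$ and drop the subscript $S$. Put $\E=\hat\B-\B$ and $\D=\hat\Sig_u-\Sig_u$. By
Lemma~\ref{lem:4}, $\fnorm{\E}\lesssim\sqrt s\,w$ and $\norm{\D}\lesssim m_sw\le m_s\omega(s)\to0$. We have
\begin{equation}
\label{eq:dec}
\hat\Sig-\Sig=\hat\B\E'+\E\B'+\D=\B\E'+\E\B'+\E\E'+\D .
\end{equation}

(1) Since $\Sig=\B\B'+\Sig_u$, we have $\norm{\Sig^{-1/2}\B}\le1$ and $\norm{\Sig^{-1}}\le1/c_1$. The second
form of \eqref{eq:dec} gives
\[
\norm{\hat\Sig-\Sig}_{\Sig}\lesssim s^{-1/2}\big(\fnorm{\E}+\fnorm{\E}^2+\sqrt s\,\norm{\D}\big)
\lesssim\sqrt s\,w^2+m_sw .
\]

(2) By Lemma~\ref{lem:4}, both $\hat\B\hat\B'-\B\B'$ and $\D$ have entries $O(w)$.

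(3) For large $T$ the eigenvalues of $\hat\Sig_u$ lie in $[c_1/2,2c_2]$, so $\norm{\hat\Sig^{-1}}\le2/c_1$.
Also $\sigma_K(\hat\B)\ge\sigma_K(\B)-\norm{\E}\gtrsim\sqrt s$. Therefore
\[
\sqrt s\,\norm{\hat\Sig^{-1}\hat\B}\lesssim\norm{\hat\Sig^{-1}\hat\B\hat\B'}
=\norm{\I_s-\hat\Sig^{-1}\hat\Sig_u}\lesssim1,
\]
and in the same way $\sqrt s\,\norm{\Sig^{-1}\B}\lesssim1$. By the first form of \eqref{eq:dec},
\[
\Sig^{-1}-\hat\Sig^{-1}=(\hat\Sig^{-1}\hat\B)\,\E'\Sig^{-1}+\hat\Sig^{-1}\E\,(\Sig^{-1}\B)'
+\hat\Sig^{-1}\D\,\Sig^{-1}.
\]
The operator norm of the right side is $\lesssim s^{-1/2}\norm{\E}+\norm{\D}\lesssim m_sw$.
\end{proof}

\end{document}
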